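\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kB}{k_{\rm B}}
\newcommand{\rd}{{\rm d}}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\avN}[1]{\langle #1 \rangle_{\!N}}
\newcommand{\nb}{\overline{n}}
\newcommand{\Th}{T_{\rm h}}
\newcommand{\Tc}{T_{\rm c}}
\newcommand{\uh}{u_{\rm h}}
\newcommand{\uc}{u_{\rm c}}

\title{Pressure and entropy of hard spheres in the heat-conduction
steady state far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The pressure, internal energy, and entropy of hard spheres carrying a steady
heat flux are found within the continuous media approach. The equilibrium
equation of state, the density dependence of the thermal conductivity, and the
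ratio of the wall temperatures are arbitrary. The steady state is shown to be
unique. In a single phase, its entropy is below the equilibrium value by an
isobaric heat capacity times the logarithm of the ratio of the arithmetic and
geometric mean temperatures. At any fixed ratio of the wall temperatures, an
exact Gibbs relation holds with a concave potential. When the ratio may vary, a
Clausius entropy exists only for the van der Waals excluded-volume equation of
state, that is, in 1D. In 2D and 3D, any two steady states are joined by a
quasi-static process with zero net heat.

\medskip\noindent
{\bf Key words:} heat flux, hard spheres, equation of state, nonequilibrium
entropy, Gibbs relation, steady state thermodynamics

\noindent
{\bf PACS:} 05.70.Ln, 51.30.+i, 44.10.+i
\end{abstract}

\section{Introduction}

A heat flux through a fluid at rest leaves the pressure uniform and makes the
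density nonuniform. In an ideal gas, this redistribution of particles does not
alter the relation between pressure, energy, and volume. With interaction it
generally does, and one may ask how much of equilibrium thermodynamics survives
for the system as a whole. Hard spheres are the simplest model in which to study
this question. The earlier work falls into three groups.

\paragraph{Gradient expansions.}

Humenyuk obtained the total quantities of a dilute gas by integrating their
local densities \cite{HumUJP,HumJPS}, and extended the method to hard spheres
\cite{Hum}. In \cite{Hum}, the local pressure is given by the van der Waals
equation $P=n\kB T/(1-bn)$. The pressure, energy, and entropy are expanded to
the fourth order in the temperature gradients, and the second law is checked
from the sign of the leading correction. These results require a small
temperature difference, and the equation of state is exact only for hard rods
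\cite{Tonks}.

\paragraph{Global thermodynamics.}

Steady state thermodynamics replaces the heat by the net (excess) heat absorbed
in a transition between steady states \cite{OP}. Nakagawa and Sasa \cite{NS}
introduced the particle-averaged temperature and showed that the equilibrium
relations hold in terms of it in the linear response regime. They also
considered second-order corrections, with the temperature difference as an
additional variable. Their recent extension to fluids under gravity \cite{NS26}
is again confined to weak heat flow.

Ho{\l}yst and co-workers treat arbitrary temperature differences. For the ideal
gas they found an entropy whose differential gives the net heat \cite{H22}. For
the van der Waals gas with attraction they showed that the net heat has no
integrating factor \cite{H23}. They restored the equilibrium form of the
equations by promoting the interaction constants to state parameters, which are
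computed from the profiles (see also \cite{H25}).

\paragraph{Computer simulations and scaling.}

Del Pozo, Garrido, and Hurtado \cite{PGH1} showed that local equilibrium and the
Fourier law reduce the hard-sphere profiles to a quadrature, so that every
profile is a piece of one master curve. Their simulations of hard disks confirm
both assumptions in the bulk for temperature ratios up to 20 \cite{PGH1,PGH2}.

\medskip
Here, we combine the master curve of \cite{PGH1} with convexity arguments. This
removes both restrictions of \cite{Hum} and gives the following results.
\begin{itemize}
\item[(a)] The steady state is unique for any density and wall temperatures. Its
pressure and entropy obey the finite relations (\ref{Pratio}) and (\ref{Smain}).
The gradient expansions are obtained to all orders for any equation of state.
\item[(b)] Under two conditions on the equation of state, both the pressure and
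the entropy at fixed energy and volume decrease strictly with the temperature
ratio. The conditions hold for true disks and spheres at low density, and for
the Henderson and Carnahan--Starling equations at all densities.
\item[(c)] At every fixed temperature ratio there is an exact fundamental
relation (\ref{Sstar}), and it is concave at all densities.
\item[(d)] If the ratio is free to vary, a Clausius entropy exists for the van
der Waals equation and for no other hard-core equation of state. In all other
cases, processes with zero net heat connect any two steady states.
\end{itemize}
Results (a), (c), and (d) apply to the true, unknown, equation of state of disks
and spheres. The word ``exact'' always means exact within local equilibrium and
the Fourier law, which presupposes a vessel much larger than the mean free path.

Section~\ref{sState} describes the steady state. The pressure and energy are
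found in section~\ref{sPE} and the entropy in section~\ref{sS}. Conclusions are
given in section~\ref{sC}.

\section{Heat-conduction state of the hard spheres}
\label{sState}

We consider $N$ spheres in $D$ dimensions and take their diameter as the unit of
length. The vessel has length $L$, cross area $\Omega$, and volume $V=\Omega L$,
and the mean density is $\nb=N/V$. Heat flows along the $z$ axis. Mechanical
equilibrium makes the pressure $P$ independent of $z$. We use averages over the
volume and over the particles:
\be
\av{F}\equiv\frac1L\int_{-L/2}^{L/2}\rd z\,F(z),\qquad
\avN{F}\equiv\frac{\av{nF}}{\nb}\,.
\ee
In particular, $\av n=\nb$ and $\avN v=\overline v\equiv V/N$, where $v=1/n$.

\paragraph{Local equation of state.}

Hard spheres have no energy scale, so the pressure and the densities of energy
and entropy have the form
\be
\label{local}
P=\kB T q(n),\qquad
\varepsilon=\frac D2\,n\kB T,\qquad
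s=\kB n\Big[\frac D2\ln T+\sigma(v)\Big].
\ee
Here $q(n)=nZ(n)$, $Z$ is the compressibility factor, and $\rd\sigma/\rd v=q$.
We assume only the following standard properties \cite{Ruelle,LP}. The function
$q$ is continuous and nondecreasing, and it tends to infinity at the limiting
density $n_{\max}$. At low density, the series $Z=1+B_2n+B_3n^2+\ldots$
converges. When we speak of a {\em single phase}, we mean a range of densities
in which $q$ is smooth and $q'>0$.

It is convenient to introduce
\be
u\equiv\ln q=\ln\frac{P}{\kB T}\,,\qquad
\theta\equiv{\rm e}^{-u}=\frac{\kB T}{P}\,,\qquad
y\equiv\frac1Z=n\theta .
\ee
The density is a strictly increasing function $n=\rho(u)$, which runs from $0$
to $n_{\max}$ and jumps at first-order transitions. The van der Waals equation
corresponds to a {\em linear\/} function $y=1-bn$. For true hard spheres,
\be
\label{yvir}
y=1-B_2n+(B_2^2-B_3)\,n^2+\ldots,
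\ee
where $B_3/B_2^2$ equals $1$, $\frac43-\frac{\sqrt3}{\pi}$, and $\frac58$ for
$D=1$, $2$, and $3$, respectively \cite{CM}.

\paragraph{Heat capacity.}

The enthalpy per particle is $\frac D2\kB T+Pv$. In a single phase, the isobaric
heat capacity per particle is therefore
\be
\label{cP}
c_P=\kB\Big(\frac D2+\gamma\Big),\qquad
\gamma\equiv\frac{\rd v}{\rd\theta}=\frac{Z^2}{q'}=\frac1{y-ny'}\,,\qquad
\gamma'=n\gamma^2y'' ,
\ee
where primes denote derivatives with respect to $n$. For the van der Waals
equation, $\gamma=1$. Some of our statements use one or both of the following
conditions on the range of densities present in the vessel:
\begin{itemize}
\item[(I)] $c_P$ increases strictly with $n$ or, equivalently, $y(n)$ is
strictly convex;
\item[(II)] $n+n^2Z'/Z$ does not decrease with $n$.
\end{itemize}
They are verified in the Appendix for the cases listed in (b). We say explicitly
when they are needed.

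\paragraph{Local temperature.}

Let the walls have temperatures $\Th>\Tc$, and put
\be
\tau\equiv\ln(\Th/\Tc).
\ee
Equilibrium corresponds to $\tau=0$. By dimensional analysis, the thermal
conductivity is $\kappa=\sqrt T\,K(u)$. We take $K$ to be any positive piecewise
continuous function with positive one-sided limits, including a finite positive
limit at zero density. A constant factor in $K$, even one that depends on the
system size, drops out of the averages below.

The heat flux $J=-\kappa\,\rd T/\rd z$ is constant, and $\rd T=-T\rd u$. Hence,
as in \cite{PGH1},
\be
J\,\rd z=(P/\kB)^{3/2}\,w(u)\,\rd u,\qquad w(u)\equiv K(u)\,{\rm e}^{-3u/2}.
\ee
The variable $u$ runs from $\uh=\ln(P/\kB\Th)$ to $\uc=\uh+\tau$, and
\be
\label{window}
\av F=\frac{\int_{\uh}^{\uc}\rd u\,wF}{\int_{\uh}^{\uc}\rd u\,w}\,,\qquad
\avN F=\frac{\int_{\uh}^{\uc}\rd u\,\rho wF}{\int_{\uh}^{\uc}\rd u\,\rho w}\,.
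\ee
The weights $w$ and $\rho w$ are the same for all steady states. A state is
specified by the position of the {\em window\/} $[\uh,\uc]$ and by the
temperature scale.

\paragraph{Existence and uniqueness.}

Let $F(u)$ be strictly increasing. Moving $\uc$ to the right adds values of $F$
above the average. Moving $\uh$ to the right removes values below it. Thus,
{\em both averages {\rm(\ref{window})} increase strictly when either end of the
window moves to the right}. They are also continuous in the end points.

We apply this to $F=\rho$. As a window of width $\tau$ slides along the whole
axis, $\av\rho$ increases continuously from $0$ to $n_{\max}$. The normalization
condition
\be
\label{norm}
\av\rho=\nb
\ee
therefore has exactly one root $\uh(\nb,\tau)$, which is continuous and strictly
increasing in $\nb$. So {\em there is exactly one steady state for any $\nb$,
$\Th$, and $\Tc$}. Its pressure is
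\be
\label{Pexact}
P=\kB\Th\,{\rm e}^{\uh(\nb,\tau)}=\kB\Tc\,{\rm e}^{\uc(\nb,\tau)} .
\ee

\paragraph{Comparison of steady states.}

Consider two states with the same $\nb$ and with $\tau_2>\tau_1>0$. The second
window must extend beyond the first one on {\em both\/} sides. Otherwise it
would be obtained from the first by moving the ends in one direction, and
$\av\rho$ would change. By equation~(\ref{Pexact}), $P$ increases strictly with
each of the wall temperatures.

Now let $F(n)$ be convex. Subtract from $F$ the linear function of $n$ that
coincides with it at the two end densities of the first window, and call the
remainder $R$. The linear function has the same average in both states. The
remainder satisfies $R\leqslant0$ inside the first window and $R\geqslant0$
outside it. If $\beta\in(0,1)$ is the fraction of the weight of the second
window that lies in the first, then
$$
\av R_{\tau_2}\geqslant\beta\av R_{\tau_1}\geqslant\av R_{\tau_1}.
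$$
The same argument applies to particle averages of convex functions of $v$,
because $\avN v$ is also equal in the two states. We conclude that, for convex
$F$ and fixed $\nb$,
\be
\label{order}
\av{F(n)}\ \text{ and }\ \avN{F(v)}\ \text{ do not decrease with }\tau .
\ee
They increase strictly if $F$ is strictly convex. For $\tau_1=0$ this is
Jensen's inequality. The chord argument is a form of the classical cut criterion
for convex ordering \cite{KN}.

\section{Baric and caloric equations of state}
\label{sPE}

\paragraph{Pressure at a given energy.}

Integration of the energy density (\ref{local}) gives
\be
\label{E}
E=\frac D2N\kB T_*=\frac D2\,PV\av y,\qquad T_*\equiv\avN T ,
\ee
where $T_*$ is the global temperature of \cite{NS}. If the vessel is isolated,
its final equilibrium state has the temperature $T_*$ and the pressure
$P_{\rm eq}=\kB T_*q(\nb)$. From equation~(\ref{E}) and Taylor's formula,
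\be
\label{Pratio}
\frac{P_{\rm eq}}{P}=\frac{\av{y(n)}}{y(\nb)}
=1+\frac12\,Z(\nb)\,y''(n_1)\,\big\langle(n-\nb)^2\big\rangle .
\ee
The second equality holds in a single phase, with some $n_1$ between the extreme
local densities. Only the constancy of $P$ has been used, so
equation~(\ref{Pratio}) holds for any temperature field and any vessel shape.

For the van der Waals equation, $P=P_{\rm eq}$ identically. Under condition (I),
$P<P_{\rm eq}$ for every nonuniform temperature field. Moreover, applying
(\ref{order}) to $y$ shows that {\em under condition {\rm(I)} the pressure at
fixed $E$, $V$, and $N$ decreases strictly with $\tau$}.

\paragraph{Dependence on the density.}

The steady-state counterpart of $q$ is
\be
\label{qstar}
q_*(\nb,\tau)\equiv\frac{P}{\kB T_*}=\frac{\nb}{\av y}
=\frac1{\avN{{\rm e}^{-u}}}\,,\qquad q_*(\nb,0)=q(\nb).
\ee
It does not depend on the temperature scale. Raising $\nb$ at fixed $\tau$ moves
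the window to the right, which lowers $\avN{{\rm e}^{-u}}$. Hence, {\em for
$\tau>0$ the function $q_*$ is continuous and strictly increasing in $\nb$}. This
needs neither (I) nor (II) and also holds across freezing. Since $q(\nb)$ and
$q_*$ both lie in $[{\rm e}^{\uh},{\rm e}^{\uc}]$, we have $q_*\to q$ as
$\tau\to0$.

\paragraph{Virial expansion.}

Let $\nb\to0$ at fixed $\tau$. The window moves to $-\infty$, where $K$ tends to
a constant and $\rho\,{\rm e}^{-u}\to1$. Equation~(\ref{window}) then gives
$$
\frac{\av{n^2}}{\nb^2}\to
\frac{\int\rd u\,{\rm e}^{u/2}\int\rd u\,{\rm e}^{-3u/2}}
{\big(\int\rd u\,{\rm e}^{-u/2}\big)^2}
=\frac{\sinh(3\tau/4)}{3\sinh(\tau/4)}=1+\frac43\sinh^2\frac\tau4\,.
$$
We insert this into the average of the series (\ref{yvir}) and obtain, for any
$\tau$,
\be
\label{virial}
\frac{PV}{N\kB T_*}=1+B_2\nb
+\Big[B_3-\frac43\,(B_2^2-B_3)\sinh^2\frac\tau4\Big]\nb^2+o(\nb^2).
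\ee
The heat flux leaves the second virial coefficient unchanged and lowers the third
one for $D=2$ and $3$. For $D=3$, the third coefficient changes sign at
$\cosh(\tau/2)=7/2$, that is, at $\Th/\Tc\approx47$.

\paragraph{Gradient expansions to all orders.}

To compare with \cite{Hum}, let the profile be prescribed as
$T(z)=T_0(1+g_1z+g_2z^2+\ldots)$, with $g_j$ counted as being of order $j$.
Suppose that $\rho$ is analytic at $\overline u=\ln q(\nb)$, and put
$$
\ell\equiv\ln\frac{T}{T_0}\,,\qquad \xi\equiv\av\ell-\ell,\qquad
m_j\equiv\av{\xi^j},\qquad
\alpha_j\equiv\frac{\rd^j\rho/\rd u^j}{\rd\rho/\rd u}\bigg|_{\overline u}.
$$
We write the pressure as $P=\kB T_0\,q(\nb)\exp(\av\ell+\lambda)$, so that
$u(z)=\overline u+\lambda+\xi(z)$. Condition (\ref{norm}) becomes
$$
\lambda=G(\lambda),\qquad
G(\lambda)\equiv-\sum_{j\geqslant2}\frac{\alpha_j}{j!}
\big\langle(\lambda+\xi)^j\big\rangle .
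$$
Near zero, $|G|\leqslant{\rm const}\,(|\lambda|+\max|\xi|)^2$. Thus
$|G|<|\lambda|$ on a small circle around $\lambda=0$ when $\max|\xi|$ is small
enough. Lagrange's theorem \cite{WW} then gives the convergent series
\begin{align}
\label{lagr}
\lambda&=\sum_{k\geqslant1}\frac1{k!}\,
\frac{\rd^{k-1}}{\rd\lambda^{k-1}}\,G(\lambda)^k\Big|_{\lambda=0}\nonumber\\
&=-\frac{\alpha_2m_2}2-\frac{\alpha_3m_3}6-\frac{\alpha_4m_4}{24}
+\Big(\frac{\alpha_2\alpha_3}4-\frac{\alpha_2^3}8\Big)m_2^2+\ldots
\end{align}
The $k$-th term is at least of order $k+1$ in $\xi$, so each order takes finitely
many terms. At a given $P$, the densities $\varepsilon$ and $s$ are functions of
$u$. Their Taylor series in $\lambda+\xi$ give $E$ and $S$ to the same order.

In the notation of \cite{Hum}, $P=\kB T_0q(\nb)(1+p_2+\ldots)$ and
$T_*=T_0(1+e_2+\ldots)$. Using $\rd\rho/\rd u=q/q'=n\gamma/Z$ and
equation~(\ref{Pratio}), we find
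\be
\label{p2}
p_2=\frac{L^2}{12}\Big[g_2-\Big(1-\frac{qq''}{2q'^2}\Big)g_1^2\Big],\qquad
e_2=p_2+\frac{\nb\gamma'}{24Z}\,g_1^2L^2 ,
\ee
with all functions taken at $\nb$. For the van der Waals equation,
$qq''/(2q'^2)=\eta\equiv b\nb$ and $\gamma'=0$, which reproduces \cite{Hum}. The
equality $e_2=p_2$ found there is thus special to that equation of state.

\paragraph{The van der Waals case}

can be summed completely. Here $P=\nb\kB T_*/(1-\eta)$, so the local density and
the normalization condition read
\be
\label{brug}
\frac{n(z)}{\nb}=\frac{T_*}{(1-\eta)T(z)+\eta T_*}\,,\qquad
\bigg\langle\frac{T-T_*}{(1-\eta)T+\eta T_*}\bigg\rangle=0 .
\ee
The second equation has the form of Bruggeman's effective-medium condition
\cite{Brug}. Its left-hand side decreases with $T_*$ and increases with $\eta$.
So $T_*$ grows from the harmonic mean of $T(z)$ at $\eta=0$ to the arithmetic
mean at $\eta=1$. The volume dependence of the energy noted in \cite{Hum}
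therefore has a definite sign: at a fixed profile, $E$ decreases when $\Omega$
grows.

\paragraph{Two phases.}

The inequality $P<P_{\rm eq}$ cannot be extended to all densities. Let $\nb$ lie
inside the coexistence range $(n_{\rm f},n_{\rm s})$ of a transition at $u=u_0$.
Let $f$ be the equilibrium fraction of particles in the fluid phase, and let
$K_{\rm f}$ and $K_{\rm s}$ be the one-sided limits of $K$. As $\tau\to0$, the
point $u_0$ divides the window in the ratio
$f/(n_{\rm f}K_{\rm f}):(1-f)/(n_{\rm s}K_{\rm s})$. Equation~(\ref{qstar}) gives
$P/P_{\rm eq}=1+\avN{u-u_0}+O(\tau^2)$, that is,
\be
\frac{P}{P_{\rm eq}}=1+\frac\tau2\,
\frac{(1-f)^2n_{\rm f}K_{\rm f}-f^2n_{\rm s}K_{\rm s}}
{(1-f)\,n_{\rm f}K_{\rm f}+f\,n_{\rm s}K_{\rm s}}+o(\tau).
\ee
The correction is of the first order and changes sign within the coexistence
range. Whenever two phases are present, we assume local equilibrium at the
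interface as well. A different interface condition is proposed in \cite{NS}.

\section{Entropy}
\label{sS}

We consider two quantities: the integral $S=V\av s$ studied in \cite{Hum}, and a
potential for the net heat. They coincide in equilibrium and differ in the
presence of a heat flux.

\paragraph{Calculation of $S$.}

Let $S_{\rm eq}(E,V,N)$ be the entropy of the equilibrium state reached after
isolation. From equations~(\ref{local}) and (\ref{E}),
\be
\label{deficit}
\frac{S_{\rm eq}-S}{N\kB}=\frac D2\,A+\Delta,\qquad
\Delta\equiv\sigma(\overline v)-\avN{\sigma(v)},
\ee
where
\be
A\equiv\ln\avN T-\avN{\ln T}=\ln\avN\theta-\avN{\ln\theta}.
\ee
The quantity $A$ is the logarithm of the ratio of the arithmetic and geometric
mean temperatures, and it is positive unless $T$ is uniform. Since $\sigma$ is
concave, $\Delta\geqslant0$. This gives $S<S_{\rm eq}$ in all cases, as the
concavity of entropy requires. We now determine the size of $\Delta$.

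Let the system be in a single phase, and let $\gamma_-$ and $\gamma_+$ be the
extreme values of $\gamma$ between the lowest and highest local densities. Choose
a reference value $\theta_0$ between the extreme values of $\theta(z)$, and let
$v_0$ be the corresponding volume per particle. The distance from $\sigma$ to its
tangent at $v_0$ is
\be
\label{breg}
H(\theta)\equiv\sigma(v_0)+\frac{v-v_0}{\theta_0}-\sigma(v)
=\int_{\theta_0}^{\theta}\rd\vartheta\,\gamma(\vartheta)
\Big(\frac1{\theta_0}-\frac1\vartheta\Big).
\ee
The integrand has the sign of $\theta-\theta_0$. Therefore,
$$
\gamma_-\,\psi(\theta/\theta_0)\leqslant H(\theta)\leqslant
\gamma_+\,\psi(\theta/\theta_0),\qquad \psi(t)\equiv t-1-\ln t\geqslant0 .
$$
Averaging over the particles, we have the identities
$$
\avN H=\Delta+H\big(\theta(\overline v)\big),\qquad
\avN{\psi(\theta/\theta_0)}=A+\psi\big(\avN\theta/\theta_0\big),
$$
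whose last terms are nonnegative. The choice $\theta_0=\theta(\overline v)$
removes the last term of the first identity and gives $\Delta\geqslant\gamma_-A$.
The choice $\theta_0=\avN\theta$ removes that of the second and gives
$\Delta\leqslant\gamma_+A$. Since $\gamma$ is continuous,
equations~(\ref{cP}) and (\ref{deficit}) yield
\be
\label{Smain}
S=S_{\rm eq}(E,V,N)-N\,c_P(n_2)\,\big(\ln\avN T-\avN{\ln T}\big),
\ee
with some $n_2$ between the extreme local densities. Like
equation~(\ref{Pratio}), this holds for any temperature field and vessel shape.

For the van der Waals equation, $c_P=(\frac D2+1)\kB$. Equations~(\ref{brug}) and
(\ref{Smain}) then sum the whole entropy series of \cite{Hum}. For example, for a
linear profile they give
\begin{align*}
\frac{T_*}{T_0}&=1-\frac{1-\eta}{12}\,g_1^2L^2
-\frac{(1-\eta)^2(4+\eta)}{720}\,g_1^4L^4+\ldots,\\
\frac{S-S_{\rm eq}}{N\kB}&=-(D+2)\Big[\frac{g_1^2L^2}{48}
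+\frac{19-8\eta-2\eta^2}{5760}\,g_1^4L^4+\ldots\Big],
\end{align*}
in agreement with that work. The ideal-gas result of \cite{H22} is the case
$b=0$. For a general equation of state, the leading term of $S-S_{\rm eq}$ is
$-Nc_P(\nb)g_1^2L^2/24$. With the Carnahan--Starling equation at packing fraction
$0.4$, one has $c_P\approx3.57\,\kB$. The entropy deficit is then about $43\%$
larger than the van der Waals value.

\paragraph{Ordering of the steady states.}

The comparison with equilibrium can be strengthened to a comparison of any two
steady states. We write equation~(\ref{deficit}) as
$$
\frac{S_{\rm eq}-S}{N\kB}=\frac D2\ln\avN\theta+\frac D2\avN{\ln q}
+\avN{-\sigma}+\sigma(\overline v).
$$
The three averaged functions of $v$ have the derivatives
$$
\frac{\rd\theta}{\rd v}=\frac1\gamma\,,\qquad
\frac{\rd\ln q}{\rd v}=-\Big(n+\frac{n^2Z'}{Z}\Big),\qquad
\frac{\rd(-\sigma)}{\rd v}=-q .
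$$
The first function is convex by (I), the second is convex by (II), and the third
is strictly convex in a single phase. By (\ref{order}), none of the averages
decreases with $\tau$, and the last one increases strictly. Hence, {\em under
conditions {\rm(I)} and {\rm(II)} the entropy $S$ at fixed $E$, $V$, and $N$
decreases strictly with $\tau$}, for any conductivity $K$. The argument also
covers the van der Waals equation, for which $\theta(v)$ is linear.

\paragraph{Fundamental relation at a fixed temperature ratio.}

In a quasi-static transition between steady states at fixed $N$, the net heat
received through the two walls is \cite{OP,H22}
\be
\label{netheat}
\delta Q=\rd E+P\,\rd V .
\ee
At given $\nb$ and $\tau$, the energy is proportional to $\Th$. So $E$, $V$, $N$,
and $\tau$ can serve as the parameters of state. We define
\be
\label{Sstar}
S_*(E,V,N,\tau)\equiv S_{\rm eq}(E,V,N)
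+N\kB\int_0^{\nb}\frac{\rd n}{n^2}\,\big[q(n)-q_*(n,\tau)\big].
\ee
The integral converges, because $q-q_*=O(n^3)$ by equation~(\ref{virial}). We
differentiate, using $\partial S_{\rm eq}/\partial V=\kB q(\nb)$ and
$\partial\nb/\partial V=-\nb^2/N$:
$$
\frac{\partial S_*}{\partial E}=\frac{DN\kB}{2E}=\frac1{T_*}\,,\qquad
\frac{\partial S_*}{\partial V}=\kB q_*=\frac P{T_*}\,.
$$
Thus, the Gibbs relation
\be
\label{Gibbs}
T_*\,\rd S_*=\rd E+P\,\rd V\qquad(N,\ \tau\ \text{fixed})
\ee
holds exactly for any temperature ratio. It fixes $S_*$ up to a function of $N$
and $\tau$, which we have chosen so that $S_*-S_{\rm eq}\to0$ at infinite
dilution.

The entropy per particle $S_*/N$ is the sum of $\frac D2\kB\ln(E/N)$ and a
function of $\overline v$ and $\tau$. The derivative of the latter with respect
to $\overline v$ is $\kB q_*$, which was shown after equation~(\ref{qstar}) to
decrease strictly with $\overline v$. Hence, {\em for every $\tau>0$, $S_*/N$ is
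a strictly concave function of $E/N$ and $V/N$ at all densities}. Being
homogeneous of the first degree, $S_*$ is concave in $(E,V,N)$.

Some integrating factor always exists locally for a form in two variables. The
content of equations~(\ref{Sstar}) and (\ref{Gibbs}) is that it is given by the
global temperature, and that the potential is global and concave. The usual
stability properties follow. The pressure falls on expansion at fixed $\tau$ and
either fixed $T_*$ or fixed $S_*$. For two vessels with the same $\tau$ and given
total energy and volume, the sum of the entropies $S_*$ has a single maximum,
which is attained at equal $T_*$ and $P$.

\paragraph{Relation between $S$ and $S_*$.}

If condition (I) holds up to the density at the cold wall, then $q_*<q$ under the
integral in (\ref{Sstar}). In this case, for all $\tau>0$,
\be
S<S_{\rm eq}<S_* .
\ee

Let now $\tau\to0$, with the densities from zero to slightly above $\nb$ in a
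single phase and $K$ continuous there. The distribution of $u$ over the window
becomes uniform, with variance $\tau^2/12$. Equations~(\ref{cP}) and
(\ref{Pratio}) give $q-q_*=n^2\gamma'\tau^2/24+o(\tau^2)$. They also give the
uniform bound $|q-q_*|\leqslant{\rm const}\cdot n^3\tau^2$, so the limit can be
taken under the integral in (\ref{Sstar}):
\be
\label{second}
\begin{aligned}
S_*-S_{\rm eq}&=\frac N{24}\,\big[c_P(\nb)-c_P(0)\big]\tau^2+o(\tau^2),\\
S-S_{\rm eq}&=-\frac N{24}\,c_P(\nb)\,\tau^2+o(\tau^2).
\end{aligned}
\ee
The two corrections depend on the volume in opposite ways. Unless $c_P$ is
constant, $S$ cannot replace $S_*$ in equation~(\ref{Gibbs}): its second-order
term gives the pressure correction with the wrong sign. We do not claim the
second-order terms as new in substance (cf.~\cite{NS}). They serve here to
distinguish the two entropies.

\paragraph{Processes with a variable temperature ratio.}

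Finally, we ask whether some entropy describes the net heat when $\tau$ varies as
well. It was noted in \cite{H23} that this requires $P$ to be independent of the
temperature ratio at fixed $E$ and $V$. We determine all hard-core equations of
state for which this is so, and what happens for the others.

If $y$ is linear, then $y=1-bn$ because $y(0)=1$. In this case $P=P_{\rm eq}$, so
\be
\label{clausius}
\delta Q=T_*\,\rd S_{\rm eq}(E,V,N)
\ee
in every quasi-static process. This extends the result of \cite{H22} to an
interacting system.

If $y$ is not linear, there are states with $q_*\neq q$ and arbitrarily small
$\tau$. For true disks and spheres this is seen from equation~(\ref{virial}). In
general, $y$ differs from its chord on some interval of densities. We enlarge the
interval, if necessary, so that its ends lie outside the closed coexistence
ranges. Let $R(n)$ be the difference between $y$ and the chord, with the sign
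chosen so that $\max R>0$. Take for $\nb$ the largest density at which this
maximum is attained. For all small $\tau>0$, the local densities stay within the
interval, and they exceed $\nb$ in a part of the vessel. Therefore
$\av R<R(\nb)$, which means $\av y\neq y(\nb)$ and $q_*\neq q$. We denote such a
state by $(\overline v_1,\tau_1)$.

By equations~(\ref{E}), (\ref{qstar}), and (\ref{netheat}), the condition
$\delta Q=0$ reads
\be
\label{adiab}
\rd\ln E=-\frac2D\,q_*\,\rd\overline v .
\ee
Any path in the $(\overline v,\tau)$ half-plane can be followed with $\delta Q=0$
by adjusting the common scale of the wall temperatures. Consider the following
loop:
\begin{enumerate}
\item expand from $\overline v_1$ to $\overline v_2$ at $\tau=0$;
\item raise $\tau$ to $\tau_1$ at fixed volume;
\item compress back to $\overline v_1$ at $\tau=\tau_1$;
\item lower $\tau$ to zero at fixed volume.
\end{enumerate}
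The energy does not change in steps 2 and 4. The loop takes it from $E$ to
$\widetilde E$, where
\be
\label{loop}
\ln\frac{\widetilde E}{E}=-\frac2D\int_{\overline v_1}^{\overline v_2}\rd v\,
\big[q(1/v)-q_*(1/v,\tau_1)\big].
\ee
The right-hand side is continuous in $\overline v_2$. It vanishes at
$\overline v_2=\overline v_1$ and is nonzero nearby, so it takes all values in an
interval adjacent to zero. By repeating the loop, in the reverse direction if
needed, we can multiply the energy by any positive number.

Now take any two steady states with the same $N$. Starting from the first, we go
to $(\overline v_1,0)$ with $\delta Q=0$, perform the loops, and continue to the
volume and temperature ratio of the second state. The loops can be chosen so that
the final energy is that of the second state. We have obtained the following
alternative.

\medskip
{\em Either the equation of state is $P=n\kB T/(1-bn)$, and the Clausius relation
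{\rm(\ref{clausius})} holds for all quasi-static processes; or any two steady
states with the same $N$ are connected by a quasi-static process in which the net
heat vanishes at every step. Hard rods belong to the first case. Hard disks and
hard spheres belong to the second.}

\medskip
In the second case, the only functions of state conserved by all processes with
$\delta Q=0$ are constants. Carath\'eodory's principle of adiabatic
inaccessibility \cite{Car} fails completely for the net heat. This remains true
if $\tau$ is restricted by an arbitrarily small positive upper bound. There is no
conflict with the second law, since heat passes from the hot reservoir to the
cold one during the loop. A related path dependence of the excess entropy
production is known for Markov processes \cite{SH}.

\section{Conclusions}
\label{sC}

We have found the pressure, energy, and entropy of hard spheres with a steady
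heat flux, without expanding in the gradients and without choosing an equation of
state. The fourth-order results of \cite{Hum} are the first terms of
equations~(\ref{brug}) and (\ref{Smain}) for the van der Waals model. That model
is exceptional. It is the only hard-core model in which the heat flux has no
effect on the pressure at fixed energy and volume, and the only one with a
Clausius entropy for all quasi-static processes.

For disks and spheres, an exact and concave fundamental relation exists at each
fixed ratio of the wall temperatures. No entropy can describe the net heat once
this ratio is allowed to change. Both statements hold for the true equation of
state and for any density dependence of the conductivity.

Local equilibrium and the Fourier law have been assumed, and we have not studied
the dynamical stability of the steady state. The Fourier law fails for rods of
equal mass, but the results for $D=1$ in equations~(\ref{brug}), (\ref{Smain}),
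and (\ref{clausius}) do not use it. Conditions (I) and (II), which enter only the
sign and monotonicity statements, are proved for the true equation of state only
at low density. Whether they hold on its whole fluid branch remains an open
question of equilibrium theory.

\appendix

\section{Verification of conditions (I) and (II)}

\paragraph{True disks and spheres.}

By equation~(\ref{yvir}), $y''(0)=2(B_2^2-B_3)>0$ for $D=2$ and $3$. The
derivative of $n+n^2Z'/Z$ equals $1$ at $n=0$. Since the virial series converges,
both conditions hold on an interval of densities adjacent to zero.

\paragraph{The Carnahan--Starling equation}

\cite{CS} gives $y=(1-\phi)^3/h(\phi)$, where $\phi\in(0,1)$ is the packing
fraction and $h=1+\phi+\phi^2-\phi^3$. With $t=1-\phi$,
$$
-\frac{\rd y}{\rd\phi}=\frac{2t^2(3-t^2)}{h^2}\,.
$$
The numerator increases with $t$ on $(0,1)$, so it decreases with $\phi$. The
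denominator increases with $\phi$, since $\rd h/\rd\phi=(1-\phi)(1+3\phi)>0$.
Thus $y$ is strictly convex, which is (I).

\paragraph{The Henderson equation}

for disks \cite{Hen} gives $y=(1-\phi)^2/(1+a\phi^2)$ with $a=1/8$. Then
$$
-\frac{\rd y}{\rd\phi}=\frac{2(1-\phi)(1+a\phi)}{(1+a\phi^2)^2}\,.
$$
This decreases strictly on $(0,1)$ for any $0\leqslant a\leqslant1$, so (I)
holds. The value $a=0$ is the scaled-particle equation.

\paragraph{Condition (II)}

holds whenever $Z=\sum_{j\geqslant0}B_{j+1}n^j$ has nonnegative coefficients.
Indeed, $nZ'/Z$ is then the mean of $j$ with the weights $B_{j+1}n^j$. Its
derivative with respect to $\ln n$ is the variance of $j$, which is nonnegative.
So $n(1+nZ'/Z)$ increases. This covers the van der Waals and Henderson equations,
and the Carnahan--Starling equation, for which
$Z=1+\sum_{j\geqslant1}(j^2+3j)\phi^j$.

\end{document}
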